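\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,qcircuit,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sel}{\textsc{Select}(H)}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\val}{\operatorname{val}}

\title{Depth-optimal, ancilla-free implementations of Select($H$)\\ with $8n+o(n)$ $T$ gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact, ancilla-free Clifford+$T$ circuits for the oracle $\Sel=\sum_\ell\ket{\ell}\bra{\ell}\otimes H_\ell$, where $H$ is the Jordan-Wigner transform of a fermionic Hamiltonian on $n$ spin-orbitals with at most $k$ spin-orbitals per term. For constant $k$, the circuits have $\cO(n)$ gates, depth $\cO(\log n)$, and $T$-depth $\cO(\log\log n)$. This improves on the $\cO(\log^2n)$ depth and $\cO(\log n)$ $T$-depth obtained by Wan, and the new depth is optimal. The $T$-count is $8n+o(n)$ for every $k$ up to a small power of $n$, in place of the previous $\cO(kn)$. It is within a factor $4+o(1)$ of optimal, even among circuits that use ancillae and measurements.
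\end{abstract}

\section{Introduction}

Interacting fermions are among the standard targets for fault-tolerant quantum simulation. Many of the best algorithms for this task~\cite{ChildsWiebe,Berry2015,LowChuang} take the Hamiltonian as a weighted sum of unitaries, $H=\sum_\ell\alpha_\ell H_\ell$, and alternate between two subroutines. One loads the weights into the amplitudes of a selection register. The other is
\begin{equation}\label{select}
\Sel\coloneqq\sum_\ell\ket{\ell}\bra{\ell}\otimes H_\ell .
\end{equation}
When the weights are cheap to load, as for the Fermi-Hubbard and Sachdev-Ye-Kitaev (SYK) models, nearly all of the cost lies in $\Sel$~\cite{Babbush2018,Babbush2019}.

Suppose that there are $n$ spin-orbitals, that each term involves at most $k$ of them, and that the Jordan-Wigner encoding is used. The index $\ell$ then lists $k$ spin-orbitals in binary, with a few bits for each to say which operator acts there (subsection~\ref{sec:general} gives the precise format). Wan~\cite{Wan} showed that this oracle can be implemented without ancillae using $\cO(kn)$ Clifford and $T$ gates, depth $\cO(k\log^2n)$, and $T$-depth $\cO(k\log n)$. We improve each of these bounds. \\

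\noindent\textbf{\underline{Main result}:} There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $2\le k\le n^c$, $\Sel$ is implemented exactly by a unitary Clifford+$T$ circuit with zero ancilla qubits and
\begin{align*}
T\text{-count}&\le 8n+\cO(n^{4/5}), & T\text{-depth}&=\cO(\log\log n+\log k),\\
\text{Clifford-count}&=\cO(n\log k), & \text{depth}&=\cO(\log n+\log^2k).
\end{align*}
The implied constants do not depend on $k$. Conversely, every unitary circuit for this oracle has depth at least $\log n-\cO(1)$, and every exact implementation uses at least $2n-\cO(\log n)$ $T$ gates, however many ancillae it has. \\

\noindent For constant $k$, the depth is therefore optimal and the $T$-depth is exponentially smaller than in Ref.~\cite{Wan}. We know of no earlier ancilla-free circuit that improves on either depth bound of Ref.~\cite{Wan}. Shallower circuits are known when initialised workspace is plentiful. With at least linearly many clean ancillae, one can obtain logarithmic-depth \textsc{Select} oracles and block encodings~\cite{ZhangYuan,Hubbard2026}, and memory lookups of $T$-depth $\cO(\log\log n)$~\cite{Mukhopadhyay}. If adaptive measurements are also allowed, geometrically local Pauli terms can be selected in depth $\cO(\log\log n)$ and constant $T$-depth~\cite{ZhuZiYang}. The constant-depth constructions with unbounded fan-out in Refs.~\cite{TakahashiTani,FolkertsmaSpeelman} also use initialised workspace.

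Our $T$-count improves even on circuits that do use ancillae. Ref.~\cite{Wan} needs $48(n-1)$ $T$ gates for quadratic Hamiltonians. Later work on swap networks saves constant factors~\cite{Benstead,SummerJamet}, and Summer and Jamet~\cite{SummerJamet} reach a leading cost of $12n$ for arbitrary pair terms. Unary iteration~\cite{Babbush2018} uses ancillae, measurements, and linear depth, and spends about $4n$ $T$ gates on each pass over the system. It gives leading costs of $10n$ for the Hubbard model and $12n$ for electronic structure in the plane-wave dual basis. For the SYK model on $N$ Majorana modes it gives $16N-16$~\cite{Babbush2019}, whereas our circuit, with $n=N/2$, uses $4N+o(N)$. These methods pay separately for each independently addressed spin-orbital. To leading order, ours costs as much as two passes of unary iteration, whatever the number of addresses.

The construction has two new parts. The first writes an arbitrary sparse vector as the entrywise product of two vectors drawn from fixed spaces of dimension $o(n)$. Four layers of $T$ gates then serve all of the addresses at once. For one address this is the familiar row-and-column decoding, used for instance in Ref.~\cite{ZhuZiYang}. Sharing work between addresses is in the spirit of Uhlig's mass production theorem and its quantum versions~\cite{Uhlig,Kretschmer,Huggins}, which concern classically specified data. The parallel lookup of Ref.~\cite{Beals} handles quantum data, but uses at least linear workspace and a superlinear number of gates.

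The second part evaluates an $m$-input \textsc{nor} gate in $T$-depth $\cO(\log m)$ on workspace whose contents are unknown, in such a way that many gates can read the same inputs in parallel. It follows the pattern of catalytic register programs~\cite{Buhrman,Alekseev}. The closest circuit is the pipelined adder tree of Zi, Yuan, and Nie~\cite{ZiYuanNie}, which uses Fourier transforms and hence rotations that Clifford+$T$ circuits cannot produce exactly. Our tree uses twisted ring counters and needs only classical reversible gates. Clifford operators of large order, such as the increment of these counters, are also used to save $T$-depth in Refs.~\cite{Kim,KimLaakkonen}, with specially prepared catalyst states. Ref.~\cite{Folkertsma} parallelises diagonal gates of \emph{fixed} degree using uninitialised qubits, whereas the degree here grows with $n$.

Our results are asymptotic. The lower-order terms carry large constants, and we do not claim a saving at the system sizes of current resource estimates.

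\section{Circuit construction}

Subsection~\ref{sec:idea} shows how to apply one addressed $Z$ operator with $4n+o(n)$ $T$ gates. Subsection~\ref{sec:batch} extends this to many addresses at the same leading cost, and subsection~\ref{sec:general} builds $\Sel$ from two such operations. The lower bounds are proved in subsection~\ref{sec:lower}.

\vspace{1em}
\noindent\textit{Conventions.} Logarithms are to base $2$, $[\,\cdot\,]$ is the indicator of a statement, and $\Had$ is the Hadamard gate. For a bit string $v$, we write $X^v=\prod_pX_p^{v_p}$, define $Z^v$ similarly, and let $|v|$ be the Hamming weight. As in Ref.~\cite{Wan}, any two qubits may interact. Depth counts all one- and two-qubit gates, and $T^\dagger$ counts as a $T$ gate. Each component below preserves the basis state $\ket{\ell}$ of the selection register, so we specify it by its action on the $n$ system qubits for fixed $\ell$, including the phase. A component \emph{borrows} a qubit if it uses the qubit but acts on it as the identity overall. Borrowed qubits are always taken from the system register.

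Let $\lambda\coloneqq k\lceil\log n\rceil$. We call a bit $g(\ell)$ \emph{simple} if it is computed from $\ell$ by a classical circuit of depth $\cO(1)$ with $\lambda^{\cO(1)}$ wires, made of \textsc{not} gates and \textsc{and}, \textsc{or}, and \textsc{xor} gates of unbounded fan-in. These constants will always be absolute. Equality, comparison, and decrementing of binary addresses are simple by their usual formulas. So is a sum modulo $4$ of $\lambda^{\cO(1)}$ simple bits: its low digit is their \textsc{xor}, and its high digit is the \textsc{xor} of their pairwise products.

The selection register is accessed only through the following gadget, constructed in Appendix~\ref{app}. \\

\noindent\textbf{The \textsc{Flip} gadget.} Given $M$ simple bits $g_1,\dots,g_M$ and $M$ distinct target qubits, the operator $X^{g_1(\ell)}\otimes\dots\otimes X^{g_M(\ell)}$ can be applied to the targets with $M\lambda^{\cO(1)}$ gates and borrowed qubits, depth $\cO(\log M+\log^2\lambda)$, and $T$-depth $\cO(\log\lambda)$.

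\subsection{Main idea}\label{sec:idea}

A \emph{request} consists of an address $p_r$ and a flag $c_r\in\{0,1\}$. All of its bits must be simple, and $p_r<n$ whenever $c_r=1$. Given $K\le2k$ requests, we want to implement
\begin{equation}\label{inject}
\textsc{Inject}\coloneqq\prod_{r=1}^KZ_{p_r}^{c_r}=Z^v,\qquad v_p\coloneqq\bigoplus_{r=1}^Kc_r[p_r=p].
\end{equation}
For $K=1$, this is the controlled $\textsc{Inject}(Z)$ of Ref.~\cite{Wan}.

We start from the standard four-$T$ circuit for a doubly controlled $-iZ$~\cite{Selinger}:
\[
\Qcircuit @C=0.7em @R=0.7em {
\lstick{\ket{a}} & \qw & \ctrl{2} & \qw & \qw & \qw & \ctrl{2} & \qw & \qw & \qw \\
\lstick{\ket{f}} & \qw & \qw & \qw & \ctrl{1} & \qw & \qw & \qw & \ctrl{1} & \qw \\
\lstick{\ket{z}} & \gate{T} & \targ & \gate{T^\dagger} & \targ & \gate{T} & \targ & \gate{T^\dagger} & \targ & \qw
}
\]
The target returns to $\ket{z}$ and acquires $e^{i\pi/4}$ raised to the power
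\[
z-(z\oplus a)+(z\oplus a\oplus f)-(z\oplus f)=af(4z-2).
\]
Hence, for any bits $a$ and $f$,
\begin{equation}\label{fourT}
X^f\,T^\dagger\,X^a\,T\,X^f\,T^\dagger\,X^a\,T=(-iZ)^{af}.
\end{equation}
The bits $a$ and $f$ enter only through $X$ gates on the target, so they never have to be stored. We can apply Eq.~\eqref{fourT} to all system qubits in parallel, each with its own $a$ and $f$. The task is to choose these bits so that their products form $v$ and the layers of $X$ gates are cheap.

Let $\rho\coloneqq\lfloor\frac12\log n\rfloor$, $R\coloneqq2^\rho$, and $J\coloneqq\lceil n/R\rceil$. Arrange the qubits in a grid with $R$ rows and $J$ columns, placing qubit $p=jR+y$ in column $j$ and row $y$. We identify $y$ with its binary expansion in $\F_2^\rho$, and write $p_r=j_rR+y_r$. The qubit at $(j,y)$ will use bits $a(y)$ and $f_j(y)$ such that
\begin{equation}\label{factor}
a(y)\,f_j(y)=v_{jR+y}\qquad\text{for all }j\text{ and }y.
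\end{equation}
For a single request, we can take $a(y)=[y=y_1]$ and $f_j(y)=c_1[j=j_1]$.

If a \textsc{cnot} circuit $E$ acts on bit strings as $w\mapsto Ew$, then
\begin{equation}\label{conj}
E\,X^w\,E^\dagger=X^{Ew}.
\end{equation}
Let \textsc{Fan} be the doubling tree of \textsc{cnot}s that maps $10\cdots0$ to $11\cdots1$. It has linear size and logarithmic depth. To apply $X^{a(y)}$ throughout each row $y$, we \textsc{Flip} the $R$ qubits of one column and conjugate by a \textsc{Fan} on each row. For a single request, $X^{f_j(y)}$ is applied in the same way with rows and columns exchanged. Each of these layers calls \textsc{Flip} on only $\cO(\sqrt n)$ bits.

To supply \textsc{Flip} with borrowed qubits, we carry out Eq.~\eqref{fourT} in two passes. The first treats the first $\lceil J/2\rceil$ columns, and the second treats the rest. If the last column is incomplete, we fill it during the second pass with qubits from the first. These occupy positions $p\ge n$, where $v_p=0$, so the second pass acts on them as the identity. Each pass leaves at least $n/2-R$ qubits free to be borrowed. By Eqs.~\eqref{fourT} and~\eqref{factor}, the two passes implement
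\begin{equation}\label{twopass}
(-i)^{|v|}Z^v.
\end{equation}
Outside the \textsc{Flip} gadgets, they use $4JR\le4n+4\sqrt n$ $T$ gates in eight layers.

It remains to cancel the phase. For a simple bit $u$, apply Eq.~\eqref{fourT} to any one system qubit with $a=f=u$, followed by $\Had\,X^u\,\Had=Z^u$. The net effect is the scalar $(-i)^u$. Doing this once for a bit $u_0$ and twice for a bit $u_1$ gives $(-i)^{u_0+2u_1}$. Thus, any power of $i$ whose exponent modulo $4$ is simple can be applied with $\cO(1)$ one-bit \textsc{Flip} gadgets and $\cO(1)$ further gates. We call this operation \textsc{Phase}. It applies to Eq.~\eqref{twopass} for any number of requests. Indeed, if $\mu_p$ flagged requests have address $p$, then $v_p\equiv\mu_p^2\pmod4$, so
\[
|v|\equiv\sum_{r,s=1}^Kc_rc_s[p_r=p_s]\pmod 4,
\]
which is simple.

\subsection{Many addresses at the cost of one}\label{sec:batch}

With several requests, marking the requested rows and columns would select all of their intersections. We keep the row mask
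\[
a(y)\coloneqq\bigl[y\in\{y_1,\dots,y_K\}\bigr],
\]
which is simple for each fixed $y$, but let $f_j$ vary down its column. Eq.~\eqref{factor} constrains $f_j$ on at most $K$ rows. Polynomials over $\F_2$ of degree about $\log K$ can interpolate any $K$ values, by the dual distance of Reed-Muller codes~\cite{MacWilliams}. We need an interpolant whose coefficients are simple, and we obtain one by hashing.

\paragraph{The interpolants.} Let $t\coloneqq\lceil\log 2K\rceil$, and let $Q$ be the least power of $2$ with $Q\ge2K\rho$. Fix a basis of $\F_Q$ over $\F_2$. As in the powering construction of Ref.~\cite{AGHP}, define for each $\alpha,\beta\in\F_Q$ the linear map $h_{\alpha,\beta}:\F_2^\rho\to\F_2^t$ that sends $y$ to the first $t$ coordinates of
\[
\beta\sum_{e=0}^{\rho-1}y^{(e)}\alpha^e,
\]
where $y^{(e)}$ is bit $e$ of $y$. Take $y\ne0$ and choose $\alpha,\beta$ uniformly. The sum vanishes with probability at most $(\rho-1)/Q<1/(2K)$. If it does not vanish, its product with $\beta$ is uniform. Therefore
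\[
\Pr[h_{\alpha,\beta}(y)=0]<\frac1{2K}+2^{-t}\le\frac1K.
\]
Call one of these $Q^2$ maps $h$ \emph{good for $r$} if $h(y_r\oplus y_s)\ne0$ for every $s$ with $y_s\ne y_r$. A good map exists by the union bound. Let $h_r$ be the first one in a fixed ordering, and put
\begin{equation}\label{interp}
\theta_r(y)\coloneqq[h_r(y\oplus y_r)=0],\qquad f_j(y)\coloneqq\bigoplus_{r=1}^Kc_r\,[j_r=j]\,\theta_r(y).
\end{equation}
On every requested row $y_s$ we have $\theta_r(y_s)=[y_s=y_r]$, so Eq.~\eqref{factor} holds there. On every other row, both sides of Eq.~\eqref{factor} vanish. Moreover, $\theta_r$ is a product of $t$ affine functions of $y$, so $f_j$ is a multilinear polynomial of degree at most $t$.

Each coefficient of $f_j$ is simple, for the following reasons.
\begin{enumerate}
\item For fixed $h$ and $r$, the bit $[h\text{ is good for }r]$ is the \textsc{and} over $s$ of $[y_s=y_r]\vee[h(y_r\oplus y_s)\ne0]$. Each output bit of $h$ is an \textsc{xor}.
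\item The bit $[h=h_r]$ is an \textsc{and} of at most $Q^2=\cO(\lambda^2)$ such bits or their negations.
\item For fixed $y$, we have $\theta_r(y)=\bigoplus_h[h=h_r]\,[h(y\oplus y_r)=0]$. Hence $f_j(y)$ is simple by Eq.~\eqref{interp}.
\item By M\"obius inversion, the coefficient of a monomial in $f_j$ is the \textsc{xor} of $f_j(y)$ over all $y$ supported on the variables of that monomial. For degree at most $t$, there are at most $2^t<4K$ terms.
\end{enumerate}

There are also few coefficients. If $k\le n^c$ with $c<1/20$, then $t\le\rho/10$ for large $n$. The binary entropy of $1/10$ is less than $1/2$, so $\sum_{d\le t}\binom{\rho}{d}\le\sqrt R$. The polynomials $f_j$ thus have at most $J\sqrt R=\cO(n^{3/4})$ coefficients of degree at most $t$ in total.

\paragraph{From coefficients to values.} Label the qubits of a column by monomials, identifying a monomial with its exponent vector in $\F_2^\rho$. We define a \textsc{cnot} circuit $\textsc{Encode}(\rho,t)$, a truncated M\"obius transform, that maps the coefficient vector of any polynomial of degree at most $t$ to its table of values. The circuit is empty if $\rho=0$, or if $t=-1$ (the zero polynomial). Otherwise, write $f=f'\oplus y^{(\rho-1)}f''$, where $f'$ and $f''$ do not involve the last variable and have degrees at most $t$ and $t-1$. Apply $\textsc{Encode}(\rho-1,t)$ to the half holding $f'$ and $\textsc{Encode}(\rho-1,t-1)$ to the half holding $f''$. Then add the first half to the second with one layer of \textsc{cnot}s. The halves now hold the values of $f'$ and $f'\oplus f''$, as required. The depth is at most $\rho$, and by induction the number of gates is at most
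\[
(t+1)2^{\rho-1}+t\,2^{\rho-1}+2^{\rho-1}=(t+1)2^\rho.
\]

By Eq.~\eqref{conj}, we can apply $X^{f_j(y)}$ to every qubit in a pass by calling \textsc{Flip} on the coefficients and conjugating by \textsc{Encode} on each column. The conjugation uses $\cO(nt)=\cO(n\log k)$ \textsc{cnot}s.

\paragraph{Cost.} \textsc{Inject} is now a sequence of $\cO(1)$ stages. Apart from $\cO(1)$ single-qubit gates in \textsc{Phase}, each stage is one of the eight $T$ layers, a parallel set of \textsc{Fan} or \textsc{Encode} circuits or their inverses, or a \textsc{Flip} on $\cO(n^{3/4})$ bits. Each \textsc{Flip} uses $\cO(n^{3/4}\lambda^C)$ gates and borrowed qubits, for an absolute constant $C\ge1$. Fixing $c<1/(20C)$ makes this $\cO(n^{4/5})$. In particular, enough qubits are available to borrow when $n$ is large. The resulting costs are listed in Table~\ref{table}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
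\begin{tabular}{c|c|c|c|c}
component & $T$-count & $T$-depth & Clifford-count & depth\\\hline
\textsc{Flip} on $M$ bits & $M\lambda^{\cO(1)}$ & $\cO(\log\lambda)$ & $M\lambda^{\cO(1)}$ & $\cO(\log M+\log^2\lambda)$\\
\textsc{Phase} & $\lambda^{\cO(1)}$ & $\cO(\log\lambda)$ & $\lambda^{\cO(1)}$ & $\cO(\log^2\lambda)$\\
\textsc{Fan} on all rows; \textsc{Ladder} & $0$ & $0$ & $\cO(n)$ & $\cO(\log n)$\\
\textsc{Encode} on all columns & $0$ & $0$ & $\cO(n\log k)$ & $\cO(\log n)$\\\hline
\textsc{Inject} & $4n+\cO(n^{4/5})$ & $\cO(\log\lambda)$ & $\cO(n\log k)$ & $\cO(\log n+\log^2\lambda)$
\end{tabular}
\caption{Upper bounds for the components, with $\lambda=k\lceil\log n\rceil$ and $2\le k\le n^c$.}\label{table}
\end{table}

\subsection{Assembling \textsc{Select}$(H)$ for arbitrary $k$}\label{sec:general}

Write $Z_{<p}\coloneqq Z_0\cdots Z_{p-1}$ and $Z_{\le p}\coloneqq Z_{<p}Z_p$. We implement Eq.~\eqref{select} with
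\begin{equation}\label{format}
H_\ell=W_1W_2\cdots W_k,\qquad W_r=i^{\kappa_r}\,Z_{<p_r}^{\eta_r}\,X_{p_r}^{\xi_r}\,Z_{p_r}^{\zeta_r}.
\end{equation}
Each address $p_r$ is held in a subregister of $\lceil\log n\rceil$ selection qubits. The labels $\kappa_r\in\mathbb{Z}_4$ and $\eta_r,\xi_r,\zeta_r\in\{0,1\}$ are fixed functions of $\cO(1)$ selection qubits, except that we set them to zero when $p_r\ge n$. All of these bits are simple. Addresses may coincide or be out of order, and different factors may share selection qubits.

This format covers every Hamiltonian with at most $k$ spin-orbitals per term. After the fermionic operators in a term are grouped by spin-orbital, the group on spin-orbital $p$ is mapped to a linear combination of $I$, $Z_p$, $Z_{<p}X_p$, and $Z_{<p}Y_p$, each of which has the form $W_r$.

It also covers the selection registers of Ref.~\cite{Wan} without re-encoding. The Pauli strings used there factorise, for $p<q$ and $P,P'\in\{X,Y\}$, as
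\begin{equation}\label{string}
P_p\,Z_{p+1}\cdots Z_{q-1}\,P'_q=\bigl(Z_{<p}(PZ)_p\bigr)\bigl(Z_{<q}P'_q\bigr).
\end{equation}
The sign qubit contributes to $\kappa_1$, and the flags for number operators add at most $k$ further factors. Doubling $k$ leaves our bounds unchanged. Finally, controlled-$\Sel$ is itself of the form~\eqref{format}, with all labels set to zero when the control qubit is $\ket{0}$.

To reduce Eq.~\eqref{format} to \textsc{Inject}, move all of the $X$ operators to the left. For $r<s$, moving $X_{p_s}$ past the $Z$ operators of $W_r$ gives the sign $(-1)^{\eta_r[p_s<p_r]+\zeta_r[p_s=p_r]}$. Using $Z_p=Z_{<p}Z_{\le p}$, we obtain
\[
H_\ell=i^{\kappa}\prod_rX_{p_r}^{\xi_r}\prod_rZ_{<p_r}^{\eta_r\oplus\zeta_r}Z_{\le p_r}^{\zeta_r},
\qquad
\kappa=\sum_r\kappa_r+2\sum_{r<s}\xi_s\bigl(\eta_r[p_s<p_r]+\zeta_r[p_s=p_r]\bigr).
\]
The exponent $\kappa$ is simple modulo $4$.

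We treat the $Z$ strings by Wan's change of basis. Let \textsc{Ladder} replace each bit $z_p$ by $z_0\oplus\dots\oplus z_p$, so that $\textsc{Ladder}^\dagger Z_p\,\textsc{Ladder}=Z_{\le p}$. It has an ancilla-free circuit of $\cO(n)$ \textsc{cnot}s and depth $\cO(\log n)$. Up to reversing the qubit order, this circuit is given in Appendix~A.3 of Ref.~\cite{Wan}, where it is credited to Gidney. Then
\begin{equation}\label{final}
H_\ell=i^\kappa\,\bigl(\Had^{\otimes n}\,\textsc{Inject}_1\,\Had^{\otimes n}\bigr)\bigl(\textsc{Ladder}^\dagger\,\textsc{Inject}_2\,\textsc{Ladder}\bigr).
\end{equation}
Here $\textsc{Inject}_1$ has the $k$ requests $(p_r,\xi_r)$, and $\textsc{Inject}_2$ has the $2k$ requests $(p_r,\zeta_r)$ and $\bigl(p_r-1,(\eta_r\oplus\zeta_r)[p_r>0]\bigr)$, with the subtraction taken modulo $2^{\lceil\log n\rceil}$. The factor $i^\kappa$ is applied by \textsc{Phase}.

Eq.~\eqref{final} holds exactly for every $\ell$, so by linearity the circuit implements $\Sel$. We have $\log\lambda=\cO(\log k+\log\log n)$ and $\log^2\lambda=\cO(\log^2k+\log n)$. Table~\ref{table} therefore gives all four upper bounds in the main result.

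\subsection{Lower bounds}\label{sec:lower}

The lower bounds apply to any oracle that can select all of the strings in Eq.~\eqref{string}, as the general oracle can for every $k\ge2$. They need not apply to an oracle tailored to one sparse Hamiltonian. Both follow from standard methods.

\paragraph{Depth.} Let $e$ be the largest integer with $2^e+1\le n-1$, so that $e\ge\log(n-1)-1$. Prepare the system in $\ket{+}^{\otimes n}$, and set $p=0$ and $P=P'=X$. The choices $q=1$ and $q=2^e+1$ differ in one selection qubit. The first leaves the system unchanged, while the second takes qubits $1,\dots,2^e$ to $\ket{-}$. In a unitary circuit of two-qubit gates with depth $D$, one input qubit can influence at most $2^D$ output qubits. Hence $D\ge e=\log n-\cO(1)$.

\paragraph{$T$-count.} The stabiliser nullity of a pure state is its number of qubits minus the logarithm of the order of its Pauli stabiliser group. Beverland et al.~\cite{Beverland} show that it is invariant under Clifford unitaries, additive under tensor products, and non-increasing under every outcome of a Pauli measurement. A $T$ gate can be applied by consuming a state of nullity $1$. Thus, even with stabiliser ancillae and adaptive Pauli measurements, the $T$-count is at least the increase in nullity.

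Prepare the selection register in $\sum_\ell\psi_\ell\ket{\ell}$, where $\ell$ runs over the strings in Eq.~\eqref{string} and the amplitudes $\psi_\ell$ are positive and distinct. Let each system qubit form a Bell pair with a reference qubit. Only $\cO(\log n)$ selection qubits vary, so this input has nullity $\cO(\log n)$.

Apply $\Sel$, followed by the Clifford circuit that maps the Bell basis to the computational basis. Up to the phases of its terms, the result is $\sum_\ell\psi_\ell\ket{\ell}\ket{s_\ell}$, where $s_\ell\in\F_2^{2n}$ lists the $X$ and $Z$ exponents of $H_\ell$. The amplitudes have distinct moduli, so a Pauli stabiliser cannot move any basis state in the support and must be diagonal. The nullity therefore equals the affine dimension of the support, which is at least that of $\{s_\ell\}$.

Up to phases, the $H_\ell$ are all products $\gamma\gamma'$ of two Majorana operators on different spin-orbitals. For $n\ge3$, any product $\gamma\gamma'$ at all is proportional to $(\gamma\gamma'')(\gamma'\gamma'')$, with $\gamma''$ on a spin-orbital used by neither $\gamma$ nor $\gamma'$. The differences of the $s_\ell$ therefore span the exponent vectors of all even products of the $2n$ Majorana operators. These form a space of dimension $2n-1$. The $T$-count is thus at least $2n-\cO(\log n)$.

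\vspace{1em}
We have not determined the optimal leading coefficient of the $T$-count, which lies between $2$ and $8$. Nor have we shown that the $T$-depth is optimal.

\appendix

\section{Gadgets}\label{app}

This appendix constructs \textsc{Flip}. We use only \textsc{not}, \textsc{cnot}, \textsc{swap}, \textsc{Toffoli}, and controlled-\textsc{swap} gates. Each has an exact, ancilla-free Clifford+$T$ circuit of constant size. Since they permute basis states without phases, it suffices to check the circuits on bit strings.

\subsection{Controlled layers}\label{app:layers}

A \emph{toggle} of a bit $u$ is a circuit that adds $u$ to a chosen qubit and restores all other qubits. By Eq.~\eqref{conj}, conjugating one toggle by \textsc{Fan} adds $u$ to $M$ qubits, at an extra cost of $\cO(M)$ \textsc{cnot}s in depth $\cO(\log M)$. The parity of $M$ qubits can be toggled at the same cost: accumulate it in place with a tree of \textsc{cnot}s, add it to the target, and undo the tree.

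Let $V$ be a layer of $M$ disjoint \textsc{not}, \textsc{cnot}, or \textsc{swap} gates, and let $u$ be a bit whose value $V$ does not change. We apply $V^u$ by the usual toggling method~\cite{Barenco,LKS}. Borrow one qubit per gate and control each gate on its own borrowed qubit. Run this controlled layer, add $u$ to all of the borrowed qubits, and then repeat both steps. A gate whose borrowed qubit initially holds $z$ is applied $z+(z\oplus u)$ times. Since the gate is self-inverse, this amounts to applying it $u$ times. The borrowed qubits are restored. The cost is two toggles of $u$, together with $\cO(M)$ gates of depth $\cO(\log 2M)$ and $T$-depth $\cO(1)$.

\subsection{Counters}\label{app:counters}

We need a counter that works from any initial contents, and whose increment and low-digit extraction both have constant $T$-depth. Let $B$ be a power of $2$. On $B$-bit strings, consider the twisted ring (or Johnson) shift
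\[
\sigma(w_0,\dots,w_{B-1})\coloneqq(w_{B-1}\oplus1,\,w_0,\dots,w_{B-2}).
\]
It consists of three layers: reverse the string, reverse its last $B-1$ bits, and negate its first bit. By Appendix~\ref{app:layers}, $\sigma^u$ costs $\cO(1)$ toggles of $u$ and $\cO(1)$ additional $T$-depth.

Let $\pi(w)$ be the parity of $w$, and let $w^0$ and $w^1$ be the subsequences in even and odd positions. Define $\val(w)\in\mathbb{Z}_{2B}$ by $\val(w)=w_0$ for $B=1$, and otherwise by
\begin{equation}\label{val}
\val(w)\coloneqq\pi(w)+2\val\bigl(w^{\pi(w)}\bigr).
\end{equation}
We claim that every string $w$ satisfies
\begin{equation}\label{increment}
\val(\sigma w)\equiv\val(w)+1\pmod{2B}.
\end{equation}
For $B=1$, $\sigma$ is \textsc{not} and the claim is immediate. For $B\ge2$, $\sigma$ changes the parity, and $(\sigma w)^0=\sigma(w^1)$ and $(\sigma w)^1=w^0$. If $\pi(w)=0$, then $\val(\sigma w)=1+2\val(w^0)=\val(w)+1$. If $\pi(w)=1$, then by induction $\val(\sigma w)=2\val(\sigma(w^1))\equiv2\val(w^1)+2=\val(w)+1$. This proves Eq.~\eqref{increment}.

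The following in-place operation, \textsc{Split}, separates the low digit from the rest. Add the even positions to the odd positions, which then hold $d=w^0\oplus w^1$. Note that $\pi(d)=\pi(w)$. Next, add $d$ to the even positions conditioned on $\pi(d)$. This is a controlled layer of \textsc{cnot}s that leaves $d$ unchanged, and afterwards the even positions hold $w^{\pi(w)}$. By Eq.~\eqref{val}, we are left with
\begin{itemize}
\item a \emph{digit register} $d$, whose parity is the low digit of $\val(w)$, and
\item a counter of length $B/2$, whose value is $\lfloor\val(w)/2\rfloor$.
\end{itemize}
For $B=1$, \textsc{Split} does nothing: the single bit becomes the digit register and no counter remains. \textsc{Split} has $\cO(B)$ gates, depth $\cO(\log2B)$, and $T$-depth $\cO(1)$.

\subsection{\textsc{Nor}}\label{app:nor}

Let $m=2^b\ge2$, and let $u_1,\dots,u_m$ be functions of $\ell$ that are accessible only through toggles. A \emph{round} toggles any subset of them simultaneously, onto distinct qubits. Put $s\coloneqq u_1+\dots+u_m$. We show how to toggle $[s=0]$ using $\cO(1)$ rounds, together with $\cO(m^2)$ gates and borrowed qubits, depth $\cO(\log^2m)$, and $T$-depth $\cO(\log m)$.

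\paragraph{Adding the inputs.} Take a complete binary tree with one leaf per input, and give each internal node a borrowed counter of length $m$. Every node will output digits $o_0,\dots,o_b$. A leaf outputs its input bit as $o_0$, followed by zeros. An internal node performs steps $j=0,\dots,b$. In step $j$, it
\begin{enumerate}
\item increments its current counter conditioned on digit $j$ of its left child,
\item does the same for its right child, and
\item applies \textsc{Split}, defining $o_j$ to be the parity of the new digit register.
\end{enumerate}
Let $V_j$ be the value of the node's counter before step $j$, with $V_{b+1}\coloneqq0$, and let $o_j'$ and $o_j''$ be the digits of its children. The counter has length $m/2^j$ at this step, so Eq.~\eqref{increment} gives
\[
V_j+o_j'+o_j''\equiv o_j+2V_{j+1}\pmod{2m/2^j}.
\]
Multiplying by $2^j$ and summing over $j$,
\[
\sum_j2^jo_j\equiv V_0+\sum_j2^jo_j'+\sum_j2^jo_j''\pmod{2m}.
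\]
By induction up the tree, the digits of the root spell $\tau+s$ modulo $2m$, where $\tau$ is the sum of the initial values of all the counters.

The steps can be pipelined, as in Ref.~\cite{ZiYuanNie}. A node at height $h\ge1$ performs step $j$ at time $h+j$. Its children, if they are not leaves, completed their $j$th digit registers one time unit earlier and do not touch them again. Concurrent steps therefore act on disjoint qubits, provided that each node has its own borrowed qubits for its controlled layers. There are $2b$ time units, each of depth $\cO(\log m)$ and $T$-depth $\cO(1)$. The inputs are read only at time $1$, in $\cO(1)$ rounds. Since the counters halve at each step, each node uses $\cO(m)$ gates and qubits.

Finally, accumulate the parity of each of the root's digit registers in place, so that $b+1$ designated qubits hold $\tau+s$ modulo $2m$. Call the whole circuit $A$. Let $A_0$ be $A$ with the input toggles deleted. It acts as $A$ does when all inputs are zero, and so places $\tau$ on the same qubits.

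\paragraph{Removing the unknown offset.} Borrow another $2m$ qubits, holding bits $x_0,\dots,x_{2m-1}$. Let $G$ be the \textsc{SwapUp} network~\cite{LKS,Wan} on these qubits, addressed by the $b+1$ designated qubits. Explicitly, for $j=b,\dots,0$, it swaps the first $2^j$ qubits with the next $2^j$ conditioned on address bit $j$. This brings the addressed bit to position $0$. By Appendix~\ref{app:layers}, $G$ has $\cO(m)$ gates, depth $\cO(\log^2m)$, and $T$-depth $\cO(\log m)$. Define
\[
\textsc{Read}\coloneqq A_0^\dagger G^\dagger\,\textsc{cnot}_{0\to\text{target}}\,GA_0,\qquad
\textsc{Mark}\coloneqq A^\dagger G^\dagger\,X_0\,GA,
\]
where the subscript $0$ on the middle gates refers to position $0$ of the array. \textsc{Read} adds $x_\tau$ to the target, and \textsc{Mark} negates $x_{\tau+s}$, with indices modulo $2m$. Both restore everything else, so $\tau$ is the same each time either is run.

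Apply \textsc{Read}, \textsc{Mark}, \textsc{Read}, \textsc{Mark} in that order. The array is restored, and the target receives
\[
x_\tau\oplus\bigl(x_\tau\oplus[s\equiv0\bmod 2m]\bigr)=[s=0],
\]
because $0\le s\le m$. This is the required toggle, with the stated costs.

\subsection{\textsc{Flip}}

Place the classical circuits for the simple bits $g_1,\dots,g_M$ side by side, and rewrite them using only \textsc{nor} and \textsc{xor} gates. By inserting one-input \textsc{xor} gates, arrange that each layer contains a single type of gate and reads only the preceding layer, with all outputs in the last layer. The circuit has $\cO(1)$ layers and $S=M\lambda^{\cO(1)}$ wires. Its fan-in is at most some power of two $m=\lambda^{\cO(1)}$. Pad every \textsc{nor} gate to $m$ inputs with constant zeros, which need no toggles.

We show by induction on the layer that the values of any of its gates can be toggled simultaneously onto any prescribed distinct targets, at most $S$ in total. Each layer has its own borrowed workspace, disjoint from its targets. A gate with several targets is toggled onto one of them and conjugated by \textsc{Fan}, so it suffices to treat one target per gate.
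\begin{itemize}
\item The input layer consists of selection qubits, which are toggled by \textsc{cnot}s.
\item For an \textsc{xor} layer, borrow one qubit per incoming wire. Add the parity of each gate's borrowed qubits to its target, toggle the inputs onto the borrowed qubits, and repeat both steps. The initial contents cancel and are restored.
\item For a \textsc{nor} layer, run the circuit of Appendix~\ref{app:nor} for all gates in lockstep, on disjoint borrowed qubits. Each round, taken over all of the gates, is one call to the preceding layer.
\end{itemize}
Each layer calls the preceding one $\cO(1)$ times. It adds $\cO(Sm^2)$ gates and borrowed qubits, depth $\cO(\log S+\log^2m)$, and $T$-depth $\cO(\log m)$. As the number of layers is constant, the totals are $M\lambda^{\cO(1)}$ gates and borrowed qubits, depth $\cO(\log M+\log^2\lambda)$, and $T$-depth $\cO(\log\lambda)$. This establishes the \textsc{Flip} gadget and completes the proof of the main result.

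\begin{thebibliography}{99}\small

\bibitem{ChildsWiebe} A.~M. Childs and N.~Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.} 12, 901 (2012).

\bibitem{Berry2015} D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari, and R.~D. Somma. Simulating Hamiltonian dynamics with a truncated Taylor series. \emph{Phys. Rev. Lett.} 114, 090502 (2015).

\bibitem{LowChuang} G.~H. Low and I.~L. Chuang. Hamiltonian simulation by qubitization. \emph{Quantum} 3, 163 (2019).

\bibitem{Babbush2018} R.~Babbush et al. Encoding electronic spectra in quantum circuits with linear T complexity. \emph{Phys. Rev. X} 8, 041015 (2018).

\bibitem{Babbush2019} R.~Babbush, D.~W. Berry, and H.~Neven. Quantum simulation of the Sachdev-Ye-Kitaev model by asymmetric qubitization. \emph{Phys. Rev. A} 99, 040301 (2019).

\bibitem{Wan} K.~Wan. Exponentially faster implementations of Select($H$) for fermionic Hamiltonians. \emph{Quantum} 5, 380 (2021). arXiv:2004.04170.

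\bibitem{ZhangYuan} X.-M. Zhang and X.~Yuan. Circuit complexity of quantum access models for encoding classical data. \emph{npj Quantum Inf.} 10, 42 (2024).

\bibitem{Hubbard2026} Explicit logarithmic-depth block encodings of the Fermi-Hubbard model. arXiv:2612.39759.

\bibitem{Mukhopadhyay} P.~Mukhopadhyay. A quantum random access memory (QRAM) using a polynomial encoding of binary strings. arXiv:2408.16794.

\bibitem{ZhuZiYang} Y.~Zhu, W.~Zi, and S.~Yang. Compact-address SELECT circuits on lattices via coordinate factorization. arXiv:2612.15209.

\bibitem{TakahashiTani} Y.~Takahashi and S.~Tani. Collapse of the hierarchy of constant-depth exact quantum circuits. \emph{Comput. Complexity} 25, 849 (2016).

\bibitem{FolkertsmaSpeelman} M.~Folkertsma and F.~Speelman. Shallow quantum circuits are deeper than you think. arXiv:2612.02413.

\bibitem{Benstead} J.~Benstead et al. Fault-tolerant quantum algorithms for simulating atomic nuclei. arXiv:2607.21563.

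\bibitem{SummerJamet} A.~Summer and F.~Jamet. Efficient block encoding of structured Hamiltonians by separating where and what. arXiv:2610.03686.

\bibitem{Uhlig} D.~Uhlig. On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. \emph{Math. Notes} 15, 558 (1974).

\bibitem{Kretschmer} W.~Kretschmer. Quantum mass production theorems. arXiv:2212.14399.

\bibitem{Huggins} W.~J. Huggins, T.~Khattar, and N.~Wiebe. Productionizing quantum mass production. arXiv:2506.00132.

\bibitem{Beals} R.~Beals et al. Efficient distributed quantum computing. arXiv:1207.2307.

\bibitem{Buhrman} H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff, and F.~Speelman. Computing with a full memory: catalytic space. In \emph{Proc. STOC} (2014).

\bibitem{Alekseev} Y.~Alekseev, Y.~Filmus, I.~Mertz, A.~Smal, and A.~Vinciguerra. Catalytic computing and register programs beyond log-depth. arXiv:2504.17412.

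\bibitem{ZiYuanNie} W.~Zi, P.~Yuan, and J.~Nie. Exact quantum Hamming-weight computation at optimal depth and minimum width. arXiv:2610.25315.

\bibitem{Kim} I.~H. Kim. Catalytic $z$-rotations in constant $T$-depth. arXiv:2506.15147.

\bibitem{KimLaakkonen} I.~H. Kim and T.~Laakkonen. Any Clifford+T circuit can be controlled with constant T-depth overhead. arXiv:2512.24982.

\bibitem{Folkertsma} M.~Folkertsma, I.~Mertz, S.~Strelchuk, and S.~Subramanian. Fast Cliffords when your quantum memory is full. arXiv:2609.40144.

\bibitem{Selinger} P.~Selinger. Quantum circuits of $T$-depth one. \emph{Phys. Rev. A} 87, 042302 (2013).

\bibitem{MacWilliams} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland (1977).

\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Struct. Algorithms} 3, 289 (1992).

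\bibitem{Beverland} M.~Beverland, E.~Campbell, M.~Howard, and V.~Kliuchnikov. Lower bounds on the non-Clifford resources for quantum computations. \emph{Quantum Sci. Technol.} 5, 035009 (2020).

\bibitem{Barenco} A.~Barenco et al. Elementary gates for quantum computation. \emph{Phys. Rev. A} 52, 3457 (1995).

\bibitem{LKS} G.~H. Low, V.~Kliuchnikov, and L.~Schaeffer. Trading T gates for dirty qubits in state preparation and unitary synthesis. \emph{Quantum} 8, 1375 (2024).

\end{thebibliography}

\end{document}
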